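\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Variational wave equation with degenerate speed]{Global existence for the variational wave equation with a degenerate wave speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$ when the wave speed is positive on an interval and vanishes outside it, as for $c(u)=(u_+)^p$. The data have finite energy and may be large and degenerate. Where they are degenerate, the initial velocity must satisfy a sign condition, which cannot be omitted. As a consequence, solutions of the second sound equation, and of the liquid crystal equation with a zero elastic constant, can be continued for all time, with a reaction carried by the set where the speed vanishes.
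\end{abstract}

\maketitle

\section{Introduction}

When inertia dominates viscosity, planar orientation waves in a nematic liquid crystal obey the variational wave equation \cite{HS}
\begin{equation}\label{eq}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,\qquad u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1 .
\end{equation}
Here $u$ is the angle of the director and $c^2(u)=\alpha\sin^2u+\gamma\cos^2u$, where $\alpha$ and $\gamma$ are the splay and bend constants. With $c(u)=|u|$, \eqref{eq} is the second sound equation \cite{KS}.

The theory is well developed when $c$ is bounded away from zero. Gradients can blow up \cite{GHZ}. Zhang and Zheng constructed global weak solutions for monotone $c$ \cite{ZZ01,ZZ05}. Bressan and Zheng \cite{BZ} removed the monotonicity and constructed conservative solutions by means of energy-dependent coordinates. These solutions form a semigroup \cite{HR} and are unique \cite{BCZ}.

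Much less is known when $c$ can vanish, as it does for second sound or when an elastic constant is zero \cite{Sax}. Solutions with smooth nondegenerate data can reach the zero of $c$ in finite time \cite{Su}; see \cite{Sp} for a related equation in three dimensions. Near the degenerate set there are classical solutions for special classes of smooth data \cite{HW1,HW2,HSo}, and a loss of regularity was recently proved in \cite{HSu}. Weak solutions of the degenerate equation in conservation form, $u_{tt}=(c^2(u)u_x)_x$, were studied in \cite{LS}. To our knowledge, there has been no global existence theorem for \eqref{eq} with general finite energy data that allows the solution to degenerate. We prove one here.

Our assumption on the speed is the following.
\begin{itemize}
\item[(H)] The function $c:\R\to[0,\infty)$ is continuous, the set $I=\{c>0\}$ is an interval $(a,b)$ with $-\infty\le a<b\le\infty$, and $c$ is smooth in $I$. At each end of $I$, either $\int c$ diverges, or $\int c$ converges and $c$ is monotone near that end.
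\end{itemize}
Ends of the second kind are called \emph{degenerate}; $c$ tends to zero there. Condition (H) holds for every continuous nondecreasing $c\ge0$, $c\not\equiv 0$, that is smooth where it is positive, for instance $(u_+)^p$ with $p>0$, or $e^u$. It also holds for $\one_{(0,\pi)}(u)\sin u$.

Write $z_{+}=a$ and $z_{-}=b$, and let $\Sigma$ be the set of signs $\s=\pm1$ for which $z_\s$ is degenerate. Put
\[
\bar I=I\cup\{z_\s:\s\in\Sigma\},\qquad \Pi s=\max\{a,\min\{s,b\}\},\qquad K(s)=\int_{s_0}^s c,
\]
where $s_0\in I$ is fixed. Then $K$ is a homeomorphism from $\bar I$ onto a closed interval of $\R$, and $K=K\circ\Pi$. We consider data such that $K(u_0)$ is locally absolutely continuous and
\begin{gather}
u_0\in L^\infty(\R),\quad u_0(\R)\subset\bar I,\quad w_0:=K(u_0)_x\in L^2(\R),\quad u_1\in L^2(\R),\label{data}\\
\s u_1\le0\quad\text{a.e. on }\{u_0=z_\s\},\qquad\s\in\Sigma.\label{sign}
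\end{gather}
Condition \eqref{sign} is empty if $u_0$ takes its values in $I$. The initial energy is $\mathcal E_0=\frac12\int(u_1^2+w_0^2)\,dx$.

Let $\HH=[0,\infty)\times\R$. We call $u$ a \emph{weak solution} of \eqref{eq} if it has the following two properties.
{\em
\begin{itemize}
\item[1.] The map $t\mapsto u(t,\cdot)-u_0$ is Lipschitz from $[0,\infty)$ into $L^2(\R)$ and vanishes at $t=0$. The function $K(u)$ is locally H\"older continuous on $\HH$ with exponent $1/2$, and $w:=K(u)_x\in L^\infty(0,\infty;L^2(\R))$.
\item[2.] With $\Omega=\{c(u)>0\}$, the function $G:=\one_\Omega\,c'(u)w^2/c(u)$ belongs to $L^1_{\rm loc}(\HH)$, and for all $\phi\in C^1_c(\HH)$
\begin{equation}\label{weak}
\iint\big[u_t\phi_t-c(u)w\phi_x-G\phi\big]\,dxdt+\int u_1\phi(0,x)\,dx=0 .
\end{equation}
\end{itemize}}
By the first property, $\Pi u$ and $c(u)$ are continuous, so $\Omega$ is open in $\HH$. In $\Omega$ we have $w=cu_x$ and $G=cc'u_x^2$. Thus \eqref{weak} is the usual weak formulation, and it is required across the degenerate set as well.

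\begin{thm}\label{main}
Under {\rm(H)}, \eqref{data} and \eqref{sign}, problem \eqref{eq} has a global weak solution with the following properties.
\begin{itemize}
\item[(i)] $\frac12\int(u_t^2+w^2)(t,x)\,dx\le\mathcal E_0$ for a.e. $t>0$.
\item[(ii)] There are nonnegative Radon measures $\mu_R,\mu_S$ on $\HH$ such that $\mu_R+\mu_S\ge2(u_t^2+w^2)\,dxdt$ and, for all $\phi\in C^1_c(\HH)$,
\begin{equation}\label{cons}
\int(\phi_t-c\phi_x)\,d\mu_R+\int(\phi_t+c\phi_x)\,d\mu_S+2\int(u_1^2+w_0^2)\phi(0,x)\,dx=0 .
\end{equation}
In $\Omega$, their absolutely continuous parts have densities $(u_t+w)^2$ and $(u_t-w)^2$, and their singular parts are carried by $\{c'(u)=0\}$.
\item[(iii)] The function $y=\Pi u$ satisfies
\[
y_{tt}-(c(y)w)_x+G=\sum_{\s\in\Sigma}\s\Lambda_\s
\]
with initial velocity $u_1\one_{\{u_0\in I\}}$, where $\Lambda_\s\ge0$ is a Radon measure carried by $\{y=z_\s\}$. For a.e. $x$, the distance from $u(t,x)$ to $\bar I$ is convex and nondecreasing in $t$.
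\end{itemize}
\end{thm}

In $\Omega$, property (ii) expresses conservation of energy as in \cite{BZ}. The sign condition is needed.

\begin{thm}\label{non}
Assume {\rm(H)} with $a$ finite. Let $u_0\equiv a$ and $u_1=\one_A$, where $A$ is a compact nowhere dense set of positive measure. Then \eqref{eq} has no weak solution with property {\rm(ii)}.
\end{thm}

Our last result concerns speeds with isolated zeros, such as $|u|^p$ and $|\sin u|$. The data may take values on both sides of a zero.

\begin{thm}\label{iso}
Let $c\ge0$ be continuous, with isolated zeros, smooth away from them and monotone near each of them on either side. Assume $\int_{-\infty}^0c=\int_0^\infty c=\infty$. Let $u_0$ be bounded, let $K(u_0)_x,u_1\in L^2$, and let $u_1=0$ a.e. on $\{c(u_0)=0\}$. Then there is a continuous function $u$ on $\HH$ that has property~1 above and properties {\rm(i)} and {\rm(ii)}, such that $G\in L^1_{\rm loc}(\HH)$ and
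\[
u_{tt}-(c(u)w)_x+G=\Lambda
\]
with initial velocity $u_1$. Here $\Lambda$ is a signed Radon measure carried by $\{c(u)=0\}$.
\end{thm}

The solutions in Theorem \ref{iso} are stopped at the zeros of $c$. We do not construct solutions that pass through an isolated zero with $\Lambda=0$. We also do not address uniqueness, or the size of the energy defect that (ii) allows outside $\Omega$.

For the proof we approximate $c$ by positive speeds and use the solutions of \cite{BZ}. Since $G$ is quadratic in $w$, we must rule out oscillations. In $\Omega$, the oscillation of backward waves is measured by a density $\rho$ with $\rho_t-(c\rho)_x=0$. This is the conservation law of the two-component systems in \cite{AN,GR}. Although $\rho=0$ initially, characteristics may come out of the degenerate set and bring $\rho$ with them. To exclude this we use two quantities that are monotone along characteristics near the degenerate set. One of them is a weighted form of the invariant region of \cite{ZZ01}. Subtracting $\e$ times their sum from $\rho$ and taking the positive part, we get a function that vanishes near the degenerate set for algebraic reasons, and whose source has mass $O(\e)$. This combination is the main new point.

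Section 2 sets up the equations in energy-dependent coordinates. Section 3 contains the uniform bounds, and Section 4 the local limits in these coordinates. Oscillations are excluded in Section 5. Theorem \ref{main} is proved in Section 6, and Theorems \ref{non} and \ref{iso} in Section 7.

\section{The system in energy-dependent coordinates}

In this section $c$ is smooth and positive on the range of $u$.

\subsection{A bilinear system}
For a smooth solution put $R=u_t+cu_x$ and $S=u_t-cu_x$, so that
\[
R_t-cR_x=\frac{c'}{4c}(R^2-S^2),\qquad S_t+cS_x=\frac{c'}{4c}(S^2-R^2).
\]
Take coordinates with $X_t-cX_x=0$, $Y_t+cY_x=0$ and $X_x>0>Y_x$. Define
\begin{gather*}
g=(g_0,g_1,g_2)=\frac{(1,R,R^2)}{X_x},\qquad h=(h_0,h_1,h_2)=\frac{(1,S,S^2)}{-Y_x},\\
\kappa=\frac{c'}{8c^2},\qquad B=g_0h_2+g_2h_0 .
\end{gather*}
Since $\partial_Y=\frac{h_0}{2c}(\partial_t-c\partial_x)$ and $\partial_X=\frac{g_0}{2c}(\partial_t+c\partial_x)$, we obtain
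\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_Yg_0&=-\partial_Xh_0=2\kappa(g_0h_1-g_1h_0),\\
\partial_Yg_1&=\partial_Xh_1=\kappa(2g_1h_1-B),\\
\partial_Yg_2&=-\partial_Xh_2=2\kappa(g_2h_1-g_1h_2),\\
\partial_X(u,t,x)&=\frac1{2c}(g_1,g_0,cg_0),\qquad \partial_Y(u,t,x)=\frac1{2c}(h_1,h_0,-ch_0).
\end{aligned}\right.
\end{equation}
This is the system of \cite{BZ}, written in a bilinear form close to that of \cite{HR}.

A \emph{characteristic solution} consists of locally bounded $g,h$ and locally Lipschitz $u,t,x$ that satisfy \eqref{sys} in distributions, together with
\begin{equation}\label{cone}
g_0,g_2,h_0,h_2\ge0,\qquad g_1^2\le g_0g_2,\qquad h_1^2\le h_0h_2 .
\end{equation}
We allow inequalities here because they survive weak limits. The function $g$ is locally Lipschitz in $Y$ for a.e. $X$, and $h$ is locally Lipschitz in $X$ for a.e. $Y$. With $\bar g=\sqrt{g_0g_2}$, \eqref{cone} gives
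\begin{equation}\label{Bbd}
2|g_1h_1|\le2\bar g|h_1|\le B .
\end{equation}

The map $\Phi=(t,x)$ has Jacobian $J=g_0h_0/(2c)$ in absolute value. We write $\Phi_\#f$ for the push-forward of $f\,dXdY$, and we identify absolutely continuous measures with their densities. Define
\begin{equation}\label{mu}
\mu_R=\Phi_\#\frac{g_2h_0}{2c},\qquad \mu_S=\Phi_\#\frac{g_0h_2}{2c},
\end{equation}
and let $M_R,M_S$ be the densities of their absolutely continuous parts.

\begin{lem}\label{push}
Consider a characteristic solution for which $u$ is a continuous function of $(t,x)$. Suppose that $\Phi_\#J=1$ on an open set $O$, and that the measures \eqref{mu} are locally finite there. Then the following hold over $O$.
\begin{itemize}
\item[(a)] If $\Phi_\#|f|$ is locally finite, the absolutely continuous part $F$ of $\Phi_\#f$ satisfies $F\circ\Phi=f/J$ a.e. on $\{J>0\}$. The singular part is $\Phi_\#(f\one_{\{J=0\}})$.
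\item[(b)] $R:=\Phi_\#\frac{g_1h_0}{2c}$ and $S:=\Phi_\#\frac{g_0h_1}{2c}$ are functions, and a.e. on $\{J>0\}$
\[
g=g_0\,(1,R,M_R)\circ\Phi,\qquad h=h_0\,(1,S,M_S)\circ\Phi .
\]
\item[(c)] The singular parts of $\mu_R,\mu_S$ are carried by $\{c'(u)=0\}$, and
\[
\Phi_\#\big(\kappa(B-2g_1h_1)\big)=\frac{c'}{4c}(M_R+M_S-2RS).
\]
\end{itemize}
\end{lem}

\begin{proof}
By the area formula, a.e. point of $O$ has exactly one preimage, and $\Phi(\{J=0\})$ is null. This gives (a). By \eqref{cone}, $g_1h_0=g_0h_1=g_1h_1=0$ on $\{J=0\}$, which gives (b).

On $\{g_0=0\}$ we have $g_1=0$. Hence $\partial_Yg_1=0$ a.e. there, and $\kappa B=0$ by \eqref{sys}. The same holds on $\{h_0=0\}$. Thus $\kappa B=0$ a.e. on $\{J=0\}$, and (c) follows from (a) and (b).
\end{proof}

\subsection{Monotone quantities}

\begin{lem}\label{mono}
For a characteristic solution and $\s=\pm1$, the following hold on a.e. line $X={\rm const}$.
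\begin{itemize}
\item[(a)] $\varrho:=\sqrt{(g_0g_2-g_1^2)/c}$ is constant.
\item[(b)] If $\varrho>0$, then $\partial_Y\big[(\bar g-\s g_1)/c\big]\ge0$ where $\s c'(u)\ge0$.
\item[(c)] If $\omega\in C^1(0,\infty)$ and $0\le-s\omega'(s)\le\omega(s)$, then $\partial_Y\big[\omega(c)(\s g_1)_+\big]\le0$ where $\s c'(u)\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
From \eqref{sys}, $c_Y=4\kappa ch_1$ and
\[
(g_0g_2)_Y=4\kappa h_1g_0g_2-2\kappa g_1B,\qquad (g_1^2)_Y=4\kappa h_1g_1^2-2\kappa g_1B .
\]
So $g_0g_2-g_1^2$ and $c$ solve the same linear equation, which proves (a).

If $\varrho>0$, then $\bar g>0$ and $\bar g_Y=\kappa(2h_1\bar g-g_1B/\bar g)$. Therefore
\[
\partial_Y\frac{\bar g-\s g_1}{c}=\s\kappa\,\frac{\bar g-\s g_1}{c}\Big(\frac B{\bar g}-2\s h_1\Big),
\]
and (b) follows from \eqref{Bbd}. Finally,
\[
\partial_Y\big[\omega(c)(\s g_1)_+\big]=-\s\kappa\,\one_{\{\s g_1>0\}}\big[\omega B-(2\omega+4c\omega')g_1h_1\big].
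\]
Since $|2\omega+4c\omega'|\le2\omega$, (c) also follows from \eqref{Bbd}.
\end{proof}

\subsection{Uniformly positive speeds}
We use the following result of Bressan and Zheng \cite[Theorems 1, 2 and 4, Sections 3 and 4]{BZ}. Their variables $p$ and $q$ are $g_0+g_2$ and $h_0+h_2$.

\begin{prop}\label{BZ}
Let $c$ be smooth, with $c$, $1/c$ and $c'$ bounded, and let $u_0',u_1\in L^2$. Put $R_0=u_1+w_0$ and $S_0=u_1-w_0$. Let $\Gamma$ be the closed region above the curve
\[
x\mapsto\Big(\int_0^x(1+R_0^2),\ -\int_0^x(1+S_0^2)\Big).
\]
There is a characteristic solution on $\Gamma$ with $g_1^2=g_0g_2$ and $h_1^2=h_0h_2$, whose values on this curve are
\[
\Phi=(0,x),\quad u=u_0,\quad g=\frac{(1,R_0,R_0^2)}{1+R_0^2},\quad h=\frac{(1,S_0,S_0^2)}{1+S_0^2}.
\]
The functions $p,q,1/p,1/q$ are locally bounded. On each triangle $\Gamma\cap\{X\le X_*,\,Y\le Y_*\}$, the solution is uniquely determined by its boundary data.

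Moreover, $u$ is a continuous function of $(t,x)$ and a weak solution of \eqref{eq}, with energy at most $\mathcal E_0$ at each time. On $\{J>0\}$ one has $g_1/g_0=u_t+w$ and $h_1/h_0=u_t-w$.
\end{prop}

We record some consequences. Along coordinate lines $|dx|=c\,|dt|$, so $\Phi:\Gamma\to\HH$ is proper. If $f$ and $f_Y$ are locally bounded and $\phi\in C^1_c(\HH)$, integration by parts in $Y$ gives
\begin{equation}\label{ibp}
\iint_\Gamma\frac{fh_0}{2c}\,(\phi_t-c\phi_x)\circ\Phi+\int\frac f{g_0}\Big|_{t=0}\phi(0,x)\,dx=-\iint_\Gamma f_Y\,\phi\circ\Phi .
\end{equation}
There is a symmetric identity for $\partial_X$. Adding the two identities for $g_0$ and $h_0$ gives $\Phi_\#J=1$. So $\Phi$ is onto, and Lemma \ref{push} applies with $M_R=R^2$ and $M_S=S^2$. Adding them for $g_2$ and $h_2$ gives \eqref{cons}.

Finally, the form $g_2\,dX-h_2\,dY$ is closed and equals $(R_0^2+S_0^2)\,dx$ on $\partial\Gamma$. Hence, along horizontal and vertical segments respectively,
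\begin{equation}\label{flux}
\int g_2\,dX\le4\mathcal E_0,\qquad\int h_2\,dY\le4\mathcal E_0 .
\end{equation}

\section{Approximate solutions and uniform bounds}

From now on we assume (H), \eqref{data} and \eqref{sign}. Sums over $\s$ are taken over $\Sigma$.

For $\s\in\Sigma$, fix a closed half-line $N_\s$ that starts at a point of $I$ and extends in the direction of $z_\s$, with $\s c'\ge0$ on $N_\s\cap I$. We take these half-lines disjoint. Let $\zeta_\s\in C^\infty(\R;[0,1])$ be supported in $N_\s$ and equal to one on a smaller half-line that also starts in $I$.

Exhaust $I$ by increasing compact intervals $I_n$ that contain the endpoints of the $N_\s$. Let $\pi_n$ be a smooth map from $\R$ into a compact subset of $I$, equal to the identity on $I_n$, with $0\le\pi_n'\le1$. Put $c_n=c\circ\pi_n$. Then
\begin{equation}\label{cn}
c_n=c\ \text{ on }I_n,\qquad c_n\ge c\ \text{ and }\ \s c_n'\ge0\ \text{ on }N_\s .
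\end{equation}
Let $u_0^n$ be the projection of $u_0$ onto $I_n$. Then $u_0^n\to u_0$ uniformly, and $w_0^n:=c(u_0^n)(u_0^n)'$ equals $w_0\one_{\{u_0\in{\rm int}I_n\}}$, which tends to $w_0$ in $L^2$.

Let $u^n$ be the solution given by Proposition \ref{BZ} for the speed $c_n$ and the data $(u_0^n,u_1)$. Its energy is at most $\mathcal E_0$. The objects associated with it carry a superscript $n$.

\step1 \emph{Convergence of $\Pi u^n$.} Fix $T>0$. For $t\le T$, every unit interval contains a point where $|u^n(t,\cdot)|\le\|u_0^n\|_\infty+T\sqrt{2\mathcal E_0}$. On such an interval, $\int_{s_0}^{u^n}c_n$ oscillates by at most $\sqrt{2\mathcal E_0}$. Since $\int c$ diverges at an end that is not degenerate, $\Pi u^n$ stays in a fixed compact subset of $\bar I$ on $[0,T]\times\R$ for large $n$. By \eqref{cn}, on this strip
\[
c(u^n)\le c_n(u^n)\le C_T .
\]
Hence $K(u^n)_t$ and $K(u^n)_x$ are bounded in $L^\infty(0,T;L^2)$. By the inequality $\|v\|_\infty^2\le\|v\|_2\|v_x\|_2$, the functions $K(u^n)$ are uniformly H\"older continuous with exponent $1/2$.

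Along a subsequence, $\Pi u^n\to y$ locally uniformly in the topology of $\bar I$, and $c_n(u^n)\to c(y)$ locally uniformly. The map $t\mapsto y-u_0$ is Lipschitz into $L^2$. In particular, $y$ is finite a.e. Put
\[
\Omega=\{y\in I\},\qquad w=K(y)_x,\qquad G=\one_\Omega\,c'(y)w^2/c(y).
\]
Outside $\Omega$ we have $y_t=w=0$ a.e. We may assume that $R^n\rightharpoonup R$ and $S^n\rightharpoonup S$ weak-$*$ in $L^\infty(0,\infty;L^2)$. In $\Omega$, $R=y_t+w$ and $S=y_t-w$.

\step2 \emph{Energy and source.} Given a compact set $\mathcal K\subset\HH\cap\{t<T\}$, let $\phi$ be a large multiple of
\[
(T-t)_+^2\big(\ell-C_Tt-\sqrt{1+x^2}\big)_+^2,
\]
with $\ell$ large. Then $\phi\in C^1_c(\HH)$, $\phi\ge0$, and
\begin{equation}\label{weight}
\phi_t+C_T|\phi_x|\le-\one_{\mathcal K},\qquad\phi\ge\one_{\mathcal K}.
\end{equation}
Using this $\phi$ in \eqref{cons}, we see that $\mu_R^n$ and $\mu_S^n$ are bounded on compact sets.

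By mollification, \eqref{weak} for $u^n$ holds for all continuous, compactly supported test functions in $H^1$. Testing with $\zeta_\s(u^n)\phi$ bounds $\iint\zeta_\s(u^n)G^n\phi$ in terms of the energy, and this integrand has one sign by \eqref{cn}. Where $\sum\zeta_\s(u^n)\ne1$, the function $u^n$ lies in a fixed compact subset of $I$, so $|G^n|\le C(w^n)^2$. Hence $G^n$ is bounded in $L^1_{\rm loc}(\HH)$.

\step3 \emph{A weighted estimate.} This is where \eqref{sign} is needed. Consider the finite measure
\[
d\mathfrak m=e^{-|x|}\sum_\s\one_{N_\s}(u_0)\,(\s u_1+|w_0|)_+\,dx .
\]
By \eqref{sign}, it gives no mass to $\{c(u_0)=0\}$. Choose $\delta_j>0$ with $\delta_{j+1}\le e^{-2}\delta_j$ and $\mathfrak m\{c(u_0)<\delta_j\}\le2^{-j}$. Let $\beta$ be smooth, with $0\le\beta'\le1$, $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[2,\infty)$. Then
\[
\omega(s)=1+\sum_{j\ge1}\beta\big(\log(\delta_j/s)\big)
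\]
satisfies
\begin{equation}\label{omega}
0\le-s\omega'(s)\le1\le\omega(s),\qquad\omega(0+)=\infty,\qquad\int\omega(c(u_0))\,d\mathfrak m<\infty .
\end{equation}
Define
\[
f_\s^n=\zeta_\s(u^n)\,\omega(c_n(u^n))\,(\s g_1^n)_+,\qquad\lambda_\s^n=\Phi^n_\#|\partial_Yf_\s^n| .
\]
We claim that the measures $\lambda_\s^n$ are bounded on compact subsets of $\HH$.

By Lemma \ref{mono}(c), only the derivative of $\zeta_\s$ can contribute to the positive part of $\partial_Yf^n_\s$. The support of $\zeta_\s'$ is compact in $I$, so \eqref{Bbd} gives
\[
\Phi^n_\#(\partial_Yf_\s^n)_+\le C(\mu_R^n+\mu_S^n).
\]
Next apply \eqref{ibp} with $f=f_\s^n$ and with $\phi$ as in \eqref{weight}. The first term is nonpositive. If $u_0^n\in N_\s$, then $u_0\in N_\s$ and $c(u_0^n)\ge c(u_0)$. Hence
\[
-\iint\partial_Yf_\s^n\ \phi\circ\Phi^n\le\int\one_{N_\s}(u_0)\,\omega(c(u_0))\,(\s u_1+|w_0|)_+\,\phi(0,x)\,dx,
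\]
with the convention $\infty\cdot0=0$. The right side is finite by \eqref{omega}. Since $|v|=2v_+-v$, the claim follows.

\step4 \emph{Weak limits.} Along a further subsequence,
\[
\mu_R^n\rightharpoonup\mu_R,\quad\mu_S^n\rightharpoonup\mu_S,\quad G^n\rightharpoonup\bar G,\quad\lambda_\s^n\rightharpoonup\lambda_\s
\]
as Radon measures on $\HH$, and
\[
\zeta_\s(u^n)\,\omega(c_n(u^n))\,(\s R^n)_+\rightharpoonup F_\s\quad\text{in }L^2_{\rm loc}(\Omega).
\]
Let $M_R,M_S$ be the densities of the absolutely continuous parts of $\mu_R,\mu_S$. By convexity, $\mu_R\ge R^2$, $\mu_S\ge S^2$, and
\begin{equation}\label{F}
F_\s\ge\zeta_\s(y)\,\omega(c(y))\,(\s R)_+\quad\text{in }\Omega .
\end{equation}

\step5 \emph{The initial line.} We claim that near each point $(0,x_0)\in\Omega$, the objects $u^n,\mu_R^n,\mu_S^n$ do not depend on $n$ for large $n$.

Take a small triangle $\Delta=\{t\ge0:\ |x-x_0|+C_1t\le r\}\subset\Omega\cap\{t\le1\}$, where $C_1$ is the bound of Step 1 for $T=1$. There is $n_0$ such that $u^n(\Delta)\subset I_{n_0}$, and $u_0^n=u_0$ on the base of $\Delta$, for all $n\ge n_0$. If $\Phi^n(X_*,Y_*)\in\Delta$, then $\Phi^n$ maps the whole triangle $\Gamma^n\cap\{X\le X_*,Y\le Y_*\}$ into $\Delta$, since $|dx|\le C_1|dt|$ on coordinate lines. On this triangle the $n$-th solution also solves the $m$-th problem for every $m\ge n_0$, up to a translation of $(X,Y)$. The uniqueness in Proposition \ref{BZ} proves the claim.

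\section{Local limits in the energy coordinates}

The coordinates of Proposition \ref{BZ} need not have a useful limit, because a characteristic may pass through states where $c_n$ is small. We therefore choose new coordinates locally.

\begin{prop}\label{chart}
Let $(t_0,x_0)\in\Omega$ with $t_0>0$. There are an open neighborhood $O\subset\Omega$ of this point, a characteristic solution on $Q=[0,1]^2$ with speed $c$, and bounded functions $f_\s\ge0$ with $\partial_Yf_\s$ bounded, such that
\[
\Phi(Q)\subset\Omega,\qquad u=y\circ\Phi,\qquad\Phi(\partial Q)\cap O=\emptyset .
\]
On $O$ we have $\Phi_\#J=1$, the objects $R,S,\mu_R,\mu_S$ of Section 2 coincide with the limits of Section 3, and
\[
\Phi_\#\big(\kappa(B-2g_1h_1)\big)=\bar G,\qquad\Phi_\#\frac{f_\s h_0}{2c}=F_\s,\qquad\Phi_\#|\partial_Yf_\s|\le\lambda_\s .
\]
\end{prop}

\begin{proof}
Let $\mathcal B(r)$ be the closed square of center $(t_0,x_0)$ and half-side $r$. Choose $r_0>0$ and $L\ge1$ so that $\mathcal B(r_0)\subset\Omega\cap\{t>0\}$ and, for large $n$,
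\[
u^n\in I_n,\qquad L^{-1}\le c(u^n)\le L\qquad\text{on }\mathcal B(r_0).
\]
Put $r=r_0/(4L)$ and $O=\{|t-t_0|<r/2,\ L|x-x_0|<r/2\}$.

\step1 Order the $(X,Y)$-plane componentwise, so that $t^n$ is nondecreasing. Suppose that $\xi=(X,Y)$ and $\xi'=(X',Y')$ are mapped by $\Phi^n$ into $\mathcal B(r)$ and are not comparable, say $X<X'$ and $Y>Y'$. Join them by two coordinate segments through $(X',Y)$. Along this path $x^n$ is nondecreasing and varies by at most $2r$. As long as the image stays in $\mathcal B(r_0)$, we have $|dt|\le L\,dx$. Since $r+2Lr<r_0$, the image never leaves $\mathcal B(r_0)$. Thus points that are not comparable satisfy
\[
|t^n(\xi')-t^n(\xi)|\le L\,|x^n(\xi')-x^n(\xi)| .
\]

Choose $\xi_\pm$ with $\Phi^n(\xi_\pm)=(t_0\pm r,x_0)$. By the above, every preimage of a point of $O$ is comparable with both $\xi_-$ and $\xi_+$. It therefore lies in the rectangle $Q^n=\{\xi_-\le\xi\le\xi_+\}\subset\Gamma^n$.

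On $Q^n$ we have $|t^n-t_0|\le r$. Following increasing coordinate paths from $\xi_-$ gives $|x^n-x_0|\le2Lr$, so $\Phi^n(Q^n)\subset\mathcal B(r_0)$. On a side of $Q^n$ issuing from $\xi_\pm$ we have $L|x^n-x_0|\ge|t^n-(t_0\pm r)|$. Hence $\Phi^n(\partial Q^n)$ does not meet $O$.

\step2 By \eqref{sys} and \eqref{flux}, along horizontal and vertical segments of $Q^n$ respectively,
\begin{equation}\label{pq}
\int p^n\,dX\le C_0,\qquad\int q^n\,dY\le C_0,\qquad C_0=4r_0+4\mathcal E_0 .
\end{equation}
Make increasing bi-Lipschitz changes of variables $\tilde X(X)$ and $\tilde Y(Y)$. Divide $g^n$ and $f^n_\s$ by $\tilde X'$, and divide $h^n$ by $\tilde Y'$. This preserves \eqref{sys}, \eqref{cone}, \eqref{pq} and all the push-forwards above.

We can thus arrange that $Q^n=Q$, that $p^n$ is constant on the bottom side, and that $q^n$ is constant on the left side. These constants are at most $C_0$. By \eqref{sys},
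\[
p_Y=2\kappa(ph_1-g_1q),\qquad\text{so}\qquad|p_Y|\le2|\kappa|pq .
\]
Hence $p^n\le C_0\exp(2C_0\sup|\kappa|)$ on $Q$, where the supremum over the range of $u^n$ on $\mathcal B(r_0)$ is bounded uniformly in $n$. The same bound holds for $q^n$.

\step3 It follows that $g^n,h^n,f_\s^n$ and $\partial_Yg^n,\partial_Xh^n,\partial_Yf_\s^n$ are bounded in $L^\infty(Q)$, and that $(u^n,\Phi^n)$ is uniformly Lipschitz. Along a subsequence, the former converge weak-$*$ and the latter converges uniformly. By the div--curl lemma \cite{Mu},
\[
g_i^nh_j^n\rightharpoonup g_ih_j,\qquad f_\s^nh_0^n\rightharpoonup f_\s h_0 .
\]
The set defined by \eqref{cone} is closed and convex, so the limit is a characteristic solution.

For $\phi\in C_c(O)$, $\phi\circ\Phi^n\to\phi\circ\Phi$ uniformly on $Q$. Each asserted identity of measures holds for the $n$-th solution by Lemma \ref{push}, and therefore passes to the limit. The inequality for $\lambda_\s$ follows from weak lower semicontinuity.
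\end{proof}

Combining Proposition \ref{chart} with Lemma \ref{push}(c), and using Step 5 of Section 3 near $t=0$, we obtain
\begin{equation}\label{Gbar}
\bar G=\frac{c'(y)}{4c(y)}\,(M_R+M_S-2RS)\quad\text{in }\Omega .
\end{equation}
In the same way, the singular parts of $\mu_R$ and $\mu_S$ in $\Omega$ are carried by $\{c'(y)=0\}$.

\section{Absence of oscillations}

\begin{prop}\label{key}
$M_R=R^2$ and $M_S=S^2$ a.e. in $\Omega$. Consequently $\bar G=G$ in $\Omega$.
\end{prop}

\begin{proof}
The hypotheses and the construction are symmetric under $x\mapsto-x$, which exchanges $R$ and $S$. So it suffices to treat $M_R$. Write $c=c(y)$, and define in $\Omega$
\[
\rho=\sqrt{\frac{M_R-R^2}{c}},\qquad W=\sum_\s\Big[\zeta_\s(y)\,\frac{\sqrt{M_R}-\s R}{c}+F_\s\Big].
\]
All the terms of $W$ are nonnegative and finite a.e. For $0<\e<1$, put $\Theta_\e=(\rho-\e W)_+$ in $\Omega$ and $\Theta_\e=0$ elsewhere.

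\step1 \emph{$\Theta_\e$ vanishes near the degenerate set.} Fix $T$. By \eqref{omega}, there is $\delta>0$ such that at every point of $\Omega\cap\{t\le T\}$ with $c<\delta$ we have
\[
c\le\e^2/2,\qquad\omega(c)\ge4/\e^2,\qquad\zeta_\s(y)=1\ \text{ for some }\s\in\Sigma .
\]
Suppose that $\Theta_\e>0$ at such a point. Put
\[
P=\sqrt{M_R}-\s R,\qquad N=\sqrt{M_R}+\s R,
\]
so that $\rho^2=PN/c$ and $P,N>0$. The inequality $\rho>\e P/c$ gives $P<cN/\e^2$. It follows that $\rho<N/\e$, and also that $P<N/2$, so $\s R=(N-P)/2>N/4$. Then \eqref{F} yields
\[
\e F_\s\ge\e\,\omega(c)\,N/4\ge N/\e>\rho,
\]
which is a contradiction. Thus $\Theta_\e=0$ a.e. on $\{c<\delta,\ t\le T\}$. In particular, $\Theta_\e\in L^1_{\rm loc}(\HH)$.

\step2 \emph{The source of $\Theta_\e$ is of order $\e$.} We show that for all $0\le\phi\in C^1_c(\HH)$
\begin{equation}\label{sub}
-\iint\Theta_\e\,(\phi_t-c\phi_x)\,dxdt\le\e\int\phi\,d\lambda,\qquad\lambda=C(\mu_R+\mu_S)+\sum_\s\lambda_\s,
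\end{equation}
where $C$ depends only on $c$ and the $\zeta_\s$.

By Step 1, $\Theta_\e$ vanishes near each point outside $\Omega$. By Step 5 of Section 3, it vanishes near each point of $\Omega\cap\{t=0\}$. Using a partition of unity, we may therefore assume that $\phi$ is supported in a set $O$ given by Proposition \ref{chart}.

On $Q$ put
\[
\widehat W=\sum_\s\Big[\zeta_\s(u)\,\frac{\bar g-\s g_1}{c}+f_\s\Big],\qquad\theta=(\varrho-\e\widehat W)_+ .
\]
By Lemma \ref{push}, $\theta=g_0\,\Theta_\e\circ\Phi$ a.e. on $\{J>0\}\cap\Phi^{-1}(O)$. On $\{J=0\}$ we have $\theta h_0=0$, since $g_0=0$ implies $\varrho=0$. As $\phi\circ\Phi$ vanishes on $\partial Q$,
\begin{equation}\label{th}
-\iint\Theta_\e\,(\phi_t-c\phi_x)\,dxdt=-\iint_Q\theta\,(\phi\circ\Phi)_Y=\iint_Q\theta_Y\ \phi\circ\Phi .
\end{equation}

To justify the last equality and to estimate $\theta_Y$, fix $X$. By Lemma \ref{mono}(a), $\varrho$ is constant in $Y$. If $\varrho=0$, then $\theta=0$ on this line. If $\varrho>0$, then $\theta$ is Lipschitz in $Y$, with a bound independent of $X$, and Lemma \ref{mono}(b) and \eqref{Bbd} give
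\[
\theta_Y\le\e\,(-\widehat W_Y)_+\le\e\sum_\s\Big[|\zeta_\s'(u)|\,\frac{\bar g|h_1|}{c^2}+|\partial_Yf_\s|\Big]
\le\e\Big[C\,\frac B{2c}+\sum_\s|\partial_Yf_\s|\Big].
\]
Here $C$ does not depend on $O$, because $\zeta_\s'$ has compact support in $I$. Since $\Phi_\#(B/2c)=\mu_R+\mu_S$ on $O$, \eqref{th} implies \eqref{sub}.

\step3 Let $\mathcal K\subset\HH$ be compact, and take $\phi$ as in \eqref{weight}. Then \eqref{sub} gives
\[
\iint_{\mathcal K}\Theta_\e\,dxdt\le\e\int\phi\,d\lambda .
\]
By Section 3, $\lambda$ is locally finite on all of $\HH$, including the degenerate set, and it does not depend on $\e$. As $\e\downarrow0$, $\Theta_\e$ increases to $\rho$ a.e. in $\Omega$. Hence $\rho=0$.

The last assertion follows from \eqref{Gbar}, because $R-S=2w$ in $\Omega$.
\end{proof}

\section{The degenerate set: Proof of Theorem \ref{main}}

A part of the source $G^n$ might concentrate on the degenerate set, so the weak limit of $u^n$ is not known to be a solution. We keep $y$ and redefine the motion outside $\bar I$.

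\step1 Put $Z_\s^n=(\s(z_\s-u^n))_+$, which is zero if $z_\s$ is infinite. Then $u^n=\Pi u^n-\sum\s Z_\s^n$ and $Z^n_\s(0,\cdot)=0$, and $\partial_tZ^n_\s$ is bounded in $L^\infty(0,\infty;L^2)$. Along a subsequence, $Z_\s^n$ converges weakly to some $Z_\s\ge0$, which vanishes on the open set $\{y\ne z_\s\}$. We have
\begin{equation}\label{dec}
\frac{R+S}2=y_t-\sum_\s\s\,\partial_tZ_\s,
\end{equation}
and at a.e. point at most one term on the right is nonzero.

Near any point of $\{y=z_\s\}$, we have $\s G^n\ge0$ for large $n$. By Proposition \ref{key}, it follows that $G\in L^1_{\rm loc}(\HH)$ and
\[
\bar G=G+\sum_\s\s\nu_\s,
\]
where $\nu_\s\ge0$ is carried by $\{y=z_\s\}$. Define
\[
\mathcal L(\phi)=\iint\big[y_t\phi_t-c(y)w\phi_x-G\phi\big]\,dxdt+\int_{\{u_0\in I\}}u_1\phi(0,x)\,dx .
\]
Let $m_\s$ be the measure $-\s u_1\one_{\{u_0=z_\s\}}\,dx$ on the line $t=0$. It is nonnegative by \eqref{sign}. Since $c_n(u^n)w^n\rightharpoonup c(y)w$, the limit of \eqref{weak} for $u^n$ reads
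\begin{equation}\label{L1}
\mathcal L(\phi)=\sum_\s\s\Big[\iint\partial_tZ_\s\,\phi_t\,dxdt+\int\phi\,d(\nu_\s+m_\s)\Big].
\end{equation}

\step2 By \eqref{L1}, $\mathcal L$ vanishes on test functions supported in $\Omega$. By mollification, this remains true for continuous $H^1$ functions with compact support in $\Omega$. Apply it to $\chi_\delta\phi$, where
\[
\chi_\delta=\min\big\{1,\log_+(c(y)/\delta)\big\}.
\]
With $E_\delta=\{\delta<c(y)<e\delta\}$ we obtain
\begin{multline*}
\iint\chi_\delta\big[y_t\phi_t-c(y)w\phi_x-G\phi\big]\,dxdt+\int(\chi_\delta\phi)(0,x)\,u_1\,dx\\
=-\iint_{E_\delta}\Big[\frac{c'(y)}{c(y)}\,y_t^2-G\Big]\phi\,dxdt .
\end{multline*}
Since $G\in L^1_{\rm loc}$, dominated convergence gives
\[
\mathcal L(\phi)=-\lim_{\delta\to0}\iint_{E_\delta}\frac{c'(y)}{c(y)}\,y_t^2\,\phi\,dxdt .
\]
The sets $\{y=z_\s\}$ are closed and disjoint, and $\s c'(y)\ge0$ near $\{y=z_\s\}$. A distribution with a sign is a measure, so
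\begin{equation}\label{L2}
\mathcal L(\phi)=-\sum_\s\s\int\phi\,d\Lambda_\s,
\end{equation}
where $\Lambda_\s\ge0$ is a Radon measure carried by $\{y=z_\s\}$.

\step3 Compare \eqref{L1} with \eqref{L2}, and separate the two ends by a partition of unity. For each $\s$ and each $\phi\in C^1_c(\HH)$,
\[
-\iint\partial_tZ_\s\,\phi_t\,dxdt=\int\phi\,d(\Lambda_\s+m_\s+\nu_\s).
\]
Thus, for a.e. $t$,
\[
\partial_tZ_\s(t,x)\,dx=(\Lambda_\s+m_\s+\nu_\s)([0,t]\times dx).
\]
All three measures are nonnegative. Hence $(\Lambda_\s+m_\s)([0,t]\times dx)$ has a density $V_\s(t,x)$, which is nondecreasing in $t$ and satisfies
\begin{equation}\label{V}
0\le V_\s\le\partial_tZ_\s,\qquad-\iint V_\s\phi_t\,dxdt=\int\phi\,d(\Lambda_\s+m_\s).
\end{equation}

We now define the solution by
\[
u(t,x)=y(t,x)-\sum_\s\s\int_0^tV_\s(\tau,x)\,d\tau .
\]
By \eqref{V}, $0\le\int_0^tV_\s\le Z_\s$, so this integral vanishes where $y\ne z_\s$. Therefore $\Pi u=y$, and $u$ has the same $\Omega$, $w$ and $G$ as $y$. By \eqref{L2} and \eqref{V}, the left side of \eqref{weak} equals
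\[
\mathcal L(\phi)-\sum_\s\s\int\phi\,dm_\s-\sum_\s\s\iint V_\s\phi_t\,dxdt=0 .
\]

\step4 By \eqref{dec} and \eqref{V}, $|u_t|\le|R+S|/2$. Also $|w|\le|R-S|/2$. Hence
\[
2(u_t^2+w^2)\le R^2+S^2\le\mu_R+\mu_S,\qquad\int(R^2+S^2)\,dx\le4\mathcal E_0\quad\text{for a.e. }t .
\]
So $u$ is a weak solution and satisfies (i). Identity \eqref{cons} is the limit of the same identity for $u^n$. The rest of (ii) follows from Proposition \ref{key} and the remark after \eqref{Gbar}. Property (iii) follows from \eqref{L2} and the monotonicity of $V_\s$. \qed

\section{Zero speed of propagation: Proofs of Theorems \ref{non} and \ref{iso}}

\begin{lem}\label{zero}
Let $u$ be a weak solution with property {\rm(ii)}. Suppose that on an interval $(x_1,x_2)$ we have $u_1=0$ and $u_0\equiv z$, where $c(z)=0$. Then $u=z$ and $\mu_R=\mu_S=0$ on $[0,\infty)\times(x_1,x_2)$.
\end{lem}

\begin{proof}
We may assume that the interval is bounded. Fix $\eta>0$. For $0\le\tau\le\tau_*:=(x_2-x_1)/(2\eta)$, let
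\[
D_\tau=\{0\le t<\tau,\ x_1+\eta t<x<x_2-\eta t\}.
\]
Let $\bar\tau$ be the largest $\tau$ with $(\mu_R+\mu_S)(D_\tau)=0$. On $D_{\bar\tau}$ we have $u_t=0$. Hence $c(u)=0$ on its closure, and on the base $\{0\}\times[x_1,x_2]$.

Suppose that $\bar\tau<\tau_*$. By continuity, $c(u)\le\eta$ on $D_\tau$ for some $\tau\in(\bar\tau,\tau_*]$. The function
\[
\phi=(\tau-t)_+^2\,(x-x_1-\eta t)_+^2\,(x_2-x-\eta t)_+^2
\]
satisfies $\phi_t+\eta|\phi_x|<0$ on $D_\tau$, and it vanishes with its gradient elsewhere in $\HH$. So \eqref{cons} gives $(\mu_R+\mu_S)(D_\tau)=0$, which is a contradiction. Thus $\bar\tau=\tau_*$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Suppose that $u$ is such a solution. By Lemma \ref{zero}, $c(u)=0$ on the dense set $[0,\infty)\times(\R\setminus A)$, and hence everywhere. Then \eqref{weak} gives $u=a+tu_1$. So $c(u)>0$ a.e. on $(0,\tau)\times A$ for small $\tau$, which is a contradiction.
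\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Since $u_0$ is bounded, its range lies in the union of the closures of finitely many consecutive components $I^1,\dots,I^k$ of $\{c>0\}$. Let $\Pi^j$ be the projection onto the closure of $I^j$. Apply Theorem \ref{main} with the speed $c^j=c\one_{I^j}$ and the data $(\Pi^ju_0,\ u_1\one_{\{u_0\in I^j\}})$. Let $y^j$ be the projected solution in (iii), and set
\[
u=u_0+\sum_j\big(y^j-\Pi^ju_0\big).
\]

Let $A_j$ be the closure of the open set $\{u_0\in I^j\}$. These open sets are disjoint, so $A_j\cap{\rm int}A_i=\emptyset$ for $i\ne j$. By Lemma \ref{zero}, outside $[0,\infty)\times A_j$ we have $y^j=\Pi^ju_0$, and the energy measures and the reaction of $y^j$ vanish. By continuity, $y^j=\Pi^ju_0$ also on $[0,\infty)\times\partial A_j$.

It follows that $u=y^j$ on $[0,\infty)\times A_j$, and that $\Pi^ju=y^j$ everywhere. Thus $\Omega$ is the disjoint union of the sets $\Omega^j=\{y^j\in I^j\}\subset[0,\infty)\times{\rm int}A_j$. The functions $u_t$, $w$, $c(u)w$ and $G$ are the sums of the corresponding functions for the $y^j$, and the $j$-th term vanishes a.e. outside $\Omega^j$.

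The measures associated with $y^j$ are carried by $[0,\infty)\times A_j$, where $c(u)=c^j(y^j)$. Since $u_1=0$ a.e. on $\{c(u_0)=0\}$, the initial velocities add up to $u_1$ and the initial energies add up to $\mathcal E_0$. Summing (i), (ii) and (iii) over $j$ proves the theorem.
\end{proof}

\end{document}
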